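\documentclass[12pt]{article}
\usepackage{latexsym}
\usepackage{amsmath,amssymb}

\newcommand{\proof}{{\noindent \bf Proof. }}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\title{\bf PATH SEPARATION BY 4--CYCLES:\\ A SHORT PROOF}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M(n,4)$ be the largest number of Hamilton paths in $K_n$ every two of
which have a 4--cycle in their union. Cohen, Fachini and K\"orner proved that
$\lfloor n/2\rfloor!\le M(n,4)\le n^{3n/4+O(n/\log n)}$. We give a short,
self--contained proof of this theorem, with the smaller upper bound
$(4\sqrt3)^n\lceil n/2\rceil!$. It uses only a colouring with three colours
and the Cauchy--Binet formula.
\end{abstract}

\section{Introduction}

Superimpose two different Hamilton paths of $K_n$ and a cycle appears.
K\"orner, Messuti and Simonyi \cite{KMS} asked how many paths one can choose
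if every pair must produce a cycle of a prescribed kind. They found that the
answer is exponential in $n$ for odd cycles, and within a polynomial factor
of $n!$ for even cycles. Prescribing a triangle costs no more than prescribing
an odd cycle, as Kov\'acs and Solt\'esz \cite{KS} later showed. The shortest
even cycle behaves differently. Write $M(n,4)$ for the largest size of a
family of Hamilton paths in $K_n$ in which the union of every two members
contains a 4--cycle. The main result of Cohen, Fachini and K\"orner is the
following.

\medskip
{\bf Theorem} \cite{CFK}
$$\lfloor n/2\rfloor!\le M(n,4)\le n^{\frac{3n}{4}+O(\frac{n}{\log n})}.$$

\medskip
The difficulty is in the upper bound. In \cite{CFK} it is reduced to a theorem
of Cibulka \cite{C} on reversing families of permutations, which rests on
projective planes, the van der Waerden bound for permanents and the existence
of primes in short intervals. Solt\'esz \cite{S} extended this route to longer
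even cycles. Harcos and Solt\'esz \cite{HS} then found the right exponent,
proving $M(n,4)\le n^{n/2+o(n/\log n)}$. They combine an eigenvalue estimate
for a 4--cycle--free graph with Krivelevich's count of the Hamilton cycles in
pseudo--random graphs \cite{K} and, again, primes in short intervals. Byrne
and Tait \cite{BT} developed their method further. Recently Lindzey \cite{L}
obtained an exponential bound for reversing families from the characters of
the symmetric group and the Delsarte--Hoffman bound. His theorem can replace
Cibulka's in \cite{CFK}, and this also leads to the exponent $n/2$.

Our proof needs none of these results. We sort the paths into types, so that
within a type only every second edge can lie on a 4--cycle. These edges form
a matching, and one determinant shows that fewer than $2^n$ matchings of equal
size can pairwise form 4--cycles. The resulting upper bound,
$(4\sqrt3)^n\lceil n/2\rceil!$, is within an exponential factor of the lower
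bound. The bound of \cite{HS} is better by an exponential factor, so what we
offer is the proof and not a new estimate.

The lower bound construction is that of \cite{CFK}. So is the plan of gluing
vertices in pairs: our types are essentially their filter sets, which
reappear in \cite{S}. Colouring a path periodically with three colours is a
device from \cite[Section 5]{HS}, where it is traced to work of Kov\'acs and
Solt\'esz. Here it replaces the case analysis of \cite{CFK} and \cite{S}. The
main simplification is the proof of Lemma \ref{lem:det}, whose antecedents
are described in Section \ref{sec:alt}.

Throughout, $K_n$ has vertex set $[n]$, $m=\lfloor n/2\rfloor$ and $n\ge4$.
(For smaller $n$ the theorems are trivial.)

\section{Two--part cycles}

A 4--cycle in the union of two paths is {\em two--part} if it consists of a
subpath of the one and a subpath of the other. Let $\hat M(n,4)$ be defined
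like $M(n,4)$, with two--part 4--cycles required. On the way to the main
theorem we recover the bounds of \cite{CFK} for this quantity.

\begin{thm}\label{thm:two}
$$\lfloor n/2\rfloor!\le \hat M(n,4)\le(2\sqrt3)^n\lceil n/2\rceil!\;.$$
\end{thm}

\proof
For the lower bound, take the $m!$ orderings $v_1,\dots,v_n$ of $[n]$ with
$v_j=j$ for every odd $j$. Two such orderings $v$ and $w$ differ in at least
two positions, hence in some even position $j<n$. The subpaths
$(j-1,v_j,j+1)$ and $(j-1,w_j,j+1)$ form a two--part 4--cycle. In particular,
the two Hamilton paths are distinct.

For the upper bound, fix a direction on each Hamilton path and write the path
as $v_1v_2\dots v_n$. Give $v_j$ the colour $j \bmod 3$, so that any three
consecutive vertices have three different colours. Call the edges
$v_1v_2,\,v_3v_4,\dots$ {\em glued} and the other edges {\em free}. The
{\em type} of the path consists of its colouring of $[n]$ and its set of
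glued edges.

A type is determined by the set of $m$ disjoint ordered pairs
$(v_{2i-1},v_{2i})$ and the colour of the first vertex of each pair. (If $n$
is odd, the leftover vertex has colour $n\bmod 3$.) Hence the number of types
is at most
\begin{equation}\label{eq:types}
\frac{n!}{m!}\,3^m=\binom{n}{m}\lceil n/2\rceil!\;3^m
\le(2\sqrt3)^n\lceil n/2\rceil!\;.
\end{equation}

\noindent{\bf Claim.} {\em If $P$ and $Q$ have the same type, then no
4--cycle in $P\cup Q$ contains a glued edge.}

\medskip
Suppose that $abcd$ is such a cycle, with $bc$ glued. Since $bc$ lies in both
paths, each of $abc$ and $bcd$ is a subpath of $P$ or of $Q$. So $a$ and $d$
both have the one colour not used on $b$ and $c$. But $ad$ is an edge of $P$
or of $Q$, so its ends have different colours. This contradiction proves the
Claim.

A two--part 4--cycle contains two consecutive edges of one of the paths, and
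one of these is glued. A family counted by $\hat M(n,4)$ therefore has at
most one member of each type, and (\ref{eq:types}) gives the upper bound.
\hfill$\Box$

\section{Alternating cycles}\label{sec:alt}

The free edges of a path form a matching, and a 4--cycle in the union of two
matchings must alternate between them. To handle these cycles we use the
Cauchy--Binet formula: if $X$ and $Y$ are real $r\times n$ matrices with
$r\le n$, then
$$\det(XY^{T})=\sum_{S\subseteq[n],\;|S|=r}\det X_S\,\det Y_S,$$
where $X_S$ is the submatrix of $X$ formed by the columns in $S$.

\begin{lem}\label{lem:det}
Let $N_1,\dots,N_t$ be matchings in $K_n$, each with $r\ge1$ edges, such that
$N_i\cup N_j$ contains a 4--cycle whenever $i\ne j$. Then $t\le\binom nr$.
\end{lem}

\proof
Let $B_i$ be the $r\times n$ matrix whose rows are the characteristic vectors
of the edges of $N_i$. The entry of $B_iB_j^T$ in row $e\in N_i$ and column
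$f\in N_j$ is $|e\cap f|$. In particular, $B_iB_i^T=2I$.

If $i\ne j$, take a 4--cycle with edges $e,e'\in N_i$ and $f,f'\in N_j$. Each
of $e,e'$ meets each of $f,f'$ in one vertex, and meets no other edge of
$N_j$. So the rows $e$ and $e'$ of $B_iB_j^T$ are equal. Thus
$$\det(B_iB_j^T)=\begin{cases}2^r&\text{if } i=j,\\
0&\text{if } i\ne j.\end{cases}$$
By the Cauchy--Binet formula, this determinant is the inner product of $x_i$
and $x_j$, where $x_i$ lists the $\binom nr$ minors of $B_i$ of order $r$.
Hence $x_1,\dots,x_t$ are nonzero, pairwise orthogonal vectors in a space of
dimension $\binom nr$.
\hfill$\Box$

\medskip
Passing to the vector of minors is the technique of Lov\'asz's two--families
theorem for subspaces \cite{Lo}. The determinant is also closely related to
\cite{L}. Represent a permutation $\pi$ of $[n]$ by the matching of $K_{2n}$
with edges $\{k,n+\pi(k)\}$. For two permutations $\pi$ and $\sigma$, our
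determinant is then twice the sum of the hook characters at $\sigma\pi^{-1}$.
This is the function with which Lindzey weights his Cayley graph, and he
credits Wildon with evaluating it by exterior algebra. A family of
permutations is {\em reversing} when its matchings pairwise form 4--cycles,
so the lemma bounds such a family by $\binom{2n}{n}<4^n$. This reproves
K\"orner's conjecture that the maximum is only exponential, which Lindzey
settled with the sharper bound $2^{n-1}$.

\section{Arbitrary 4--cycles}

We can now prove the theorem quoted in the Introduction, in a stronger form.

\begin{thm}\label{thm:main}
$$\lfloor n/2\rfloor!\le M(n,4)\le(4\sqrt3)^n\lceil n/2\rceil!\;.$$
In particular, $M(n,4)\le 7^n\,n^{n/2}=n^{\frac n2+O(\frac n{\log n})}$.
\end{thm}

\proof
The lower bound holds because $M(n,4)\ge\hat M(n,4)$.

Take a family of Hamilton paths with a 4--cycle in every pairwise union, and
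consider its members of one fixed type. The free edges of each member form a
matching with $r=n-1-m\ge1$ edges. By the Claim, the 4--cycle in the union of
two of these members lies in the union of their matchings. By Lemma
\ref{lem:det} there are at most $\binom nr\le2^n$ members of this type.
Multiplying by the bound (\ref{eq:types}) on the number of types gives the
upper bound.

The last assertion follows from $4\sqrt3<7$ and
$\lceil n/2\rceil!\le n^{\lceil n/2\rceil-1}\le n^{n/2}$.
\hfill$\Box$

\end{document}
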